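\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\bar a}
\newcommand{\bc}{\bar c}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\js}{\langle v_*\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ddiv}{\nabla^2\!:}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }

\title[A direct proof of uniqueness for the Landau equation]{A direct proof of uniqueness for continuous solutions of the Landau equation}
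\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In this paper, we give a short and self-contained proof of Wang's uniqueness
theorem for uniformly continuous distributional solutions of the spatially
inhomogeneous Landau equation, for every $\gamma\in[-3,0)$. The difference of two
solutions is written as a sum of two terms. The first is assembled from local
problems, which are solved by the Fourier transform and a geometric series.
The second obeys the ordinary energy estimate. No adjoint problem, anisotropic
covering or kinetic regularity theorem is needed. The argument also lowers the
required order of velocity decay from $k\ge44$ to $k>21$.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we revisit the question of whether a continuous solution of the inhomogeneous Landau equation is determined by its initial value. Solutions with rough, polynomially decaying data were constructed by Henderson, Snelson and Tarfulea \cite{HST}, who also obtained uniqueness for H\"older data. Henderson and Wang \cite{HW} reduced the regularity needed in velocity to a logarithmic modulus.

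Recently, Wang \cite[Theorem 1.1]{W} showed that uniform continuity is enough, whatever the modulus. That proof solves a backward adjoint problem and bounds its velocity Hessian by applying the kinetic Sobolev theory of Dong and Yastrzhembskiy \cite{DY} in a family of anisotropic boxes. Our purpose is to prove the same theorem from the equation for the difference of the solutions, using only Plancherel's theorem, Young's inequality and integration by parts.

\subsection{The equation and the solution class}
Let $\gamma\in[-3,0)$ and $a_\gamma>0$. The variables are $(t,x,v)\in[0,T]\times\R^3\times\R^3$, and $Y=\partial_t+v\cdot\nabla_x$. Unless another variable is indicated, derivatives and convolutions are taken in $v$. For a matrix field $M$ we put $\ddiv M=\sum_{i,j}\partial_i\partial_jM_{ij}$, and $|M|$ is the Hilbert--Schmidt norm. As usual, $\jv^2=1+|v|^2$. The collision kernels are
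\[
a(z)=a_\gamma|z|^{\gamma}\big(|z|^2\,\mathrm{Id}-z\otimes z\big),\qquad b(z)=\nabla\cdot a(z)=-2a_\gamma|z|^\gamma z .
\]
A bounded function $u$ that decays fast enough in $v$ determines the coefficients
\[
\ba^u=a*u,\qquad\beta^u=b*u=\nabla\cdot\ba^u,\qquad\bc^u=-\nabla\cdot\beta^u .
\]
Explicitly, $\bc^u=2a_\gamma(\gamma+3)\,|\cdot|^\gamma*u$ for $\gamma>-3$, and $\bc^u=8\pi a_{-3}u$ for $\gamma=-3$. The Landau equation reads $Yf=\nabla\cdot(\ba^f\nabla f-\beta^ff)$ or, with all derivatives placed outside,
\begin{equation}\label{L}
Yf=\ddiv(\ba^ff)-2\,\nabla\cdot(\beta^ff).
\end{equation}

\begin{definition*}
A measurable function $f$ with $|f|\le C\jv^{-\ell}$ for some $\ell>5+\gamma$ is a \emph{distributional solution} if \eqref{L} holds in $\mathcal D'((0,T)\times\R^6)$.
\end{definition*}

This is the notion used in \cite{W}. It does not ask for any derivative of $f$ to be a function.

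\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $T,K,\lambda>0$ and $k>21$. Let $f\ge0$ and $g$ be distributional solutions of \eqref{L} with the following properties.
\begin{itemize}
\item[(A1)] On $[0,T]\times\R^6$, both are uniformly continuous and bounded in absolute value by $K\jv^{-k}$. Moreover, $f(0)=g(0)$.
\item[(A2)] At every point of $[0,T]\times\R^6$ and for every $\xi\in\R^3$,
\[
\xi\cdot\ba^f\xi\ge\lambda\jv^\gamma|\xi|^2,\qquad\text{and}\qquad
\xi\cdot\ba^f\xi\ge\lambda\jv^{\gamma+2}|\xi|^2\quad\text{when }\xi\perp v .
\]
\end{itemize}
Then $f$ and $g$ coincide on $[0,T]\times\R^6$.
\end{theorem}

\begin{remark}[Comparison with \cite{W}]
Theorem 1.1 of \cite{W} is the case $k\ge44$, $g\ge0$. We have not tried to optimize the exponent $21$. The weak--strong statement \cite[Corollary 1.2]{W} is derived there from the theorem by a separate argument on the propagation of decay, which we do not revisit.
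\end{remark}

\subsection{Strategy of the proof}
Put $A=\ba^f$, $\beta=\beta^f$, $\bc=\bc^f$, and
\[
\cL u:=Yu-\ddiv(Au)+2\,\nabla\cdot(\beta u).
\]
By bilinearity, the difference $w=f-g$ satisfies
\begin{equation}\label{diff}
\cL w=\ddiv(g\,\ba^w)-2\,\nabla\cdot(g\,\beta^w).
\end{equation}
The core of the proof is a linear estimate on a time interval of length $h$. If $\cL w=\ddiv G+\nabla\cdot H$ and $w(0)=0$, then
\begin{equation}\label{goal}
\|w\|_8\le C\|G\|_{15}+Ch^{1/2}\big(\|w\|_8+\|H\|_{10}\big),
\end{equation}
where $\|\cdot\|_m$ is a space-time $L^2$ norm whose weight contains the factor $\jv^m$. The loss of weights is harmless, because the right-hand side of \eqref{diff} carries the decaying factor $g$. After a velocity mollification of $g$ is moved into $H$, what remains in $G$ is a small multiple of $\ba^w$, and \eqref{goal} forces $w=0$.

Two observations lead to \eqref{goal}. The first is that a shift of the velocity in $A=a*f$ is a translation of $f$. Since $a\ge0$, uniform continuity of $f$ makes the oscillation of $A$ small \emph{relative to $A$} on Euclidean balls of one fixed radius, however large the velocity. A lattice partition of unity is therefore enough. With frozen coefficients the equation is an ordinary differential equation in Fourier variables, and the resulting $L^2$ bound does not depend on the ellipticity ratio.

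The second is that one should estimate localized sources instead of localized pieces of $w$. Cutting off $w$ produces errors of size $\jv^{\gamma+2}|w|$, which cannot be absorbed when $\gamma>-2$. We therefore solve a local problem for each piece of $G$ and glue the solutions into a function $p$. The cutoff errors are then controlled by $G$, which has decay to spare. The remainder $q=w-p$ sees only a first-order source. The same local problems show that $\nabla q$ is locally square integrable, so the energy estimate applies to $q$ and supplies the factor $h^{1/2}$.

\subsection{Related work}
The closest work is \cite{W}. The theorem is due to Wang, and so are several ingredients that we reprove in the form needed here: the two-sided bound for $A$ and the control of its spatial increments by positivity of the kernel \cite[Lemma 3.1]{W}, the use of an energy estimate with weights constant along characteristics \cite[Lemma 7.1]{W}, and the splitting of $g$ \cite[Lemma 8.2]{W}. The decomposition $w=p+q$ takes the place of the construction of adjoint solutions and of the argument that makes them admissible test functions. The lattice takes the place of the boxes, which originate in \cite{CSS}, and Proposition~\ref{prop:local} takes the place of the theorem of \cite{DY}.

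Earlier, Alonso, Gualdani and Sun \cite{AGS} estimated the difference of two continuous solutions directly in $L^2$, by means of a Fourier multiplier of negative order and a mollification of the densities. For the Landau--Coulomb equation their result requires an added viscosity. Deng and Sakamoto \cite{DS} work at the same level of regularity for the non-cutoff Boltzmann equation, with Littlewood--Paley methods and logarithmic spatial regularity of one solution. The proofs in \cite{HST,HW} rely instead on Schauder estimates, whose limitations are shown by the examples of Dong and Wang \cite{DW}.

As for the linear theory, the explicit solution of the frozen equation goes back to Kolmogorov \cite{K}, and its Fourier form is also the starting point of \cite{DY}. The elementary inequality \eqref{quarter} is used in \cite[Section 2]{AGS}. Treating continuous coefficients as a small perturbation of coefficients that depend only on time is a classical device; see Stroock and Varadhan \cite[Chapter 7]{SV}. No result from these works is used below.

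\section{The coefficients}\label{sec:coef}
Throughout, $f$ and $g$ satisfy the hypotheses of Theorem~\ref{thm:main}, and $\varpi$ is a common modulus of continuity for them. Constants $C,c>0$ depend only on $\gamma,a_\gamma,k,K,\lambda$ and $\varpi$.

\begin{lemma}\label{lem:coef}
The following statements hold on $[0,T]\times\R^6$.
\begin{itemize}
\item[\rm(a)] \emph{Size.} The matrix $A$ is continuous, is $C^1$ in $v$, and
\[
|A|\le C\jv^2,\qquad|\nabla A|+|\beta|\le C\jv,\qquad0\le\bc\le C .
\]
\item[\rm(b)] \emph{Relative oscillation.} There are $\rho\in(0,1]$ and symmetric positive definite matrices $S(v)$ such that $S(v)^2\le A(t,x,v)$, $|S(v)^{-1}|^2\le C\jv^3$, and
\[
\big|S(v)^{-1}\big(A(t,x',v')-A(t,x,v)\big)S(v)^{-1}\big|\le\tfrac14\qquad\text{if }|x'-x|+|v'-v|\le\rho .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\step{Step 1: a convolution bound.}
Write $z=v-v_*$, and let $r>-3$ and $|s|\le3$. Peetre's inequality gives $\jz^s\le C\jv^s\js^3$. Since $(|z|/\jz)^r\in L^1+L^\infty$ and $\js^{-4}\in L^1\cap L^\infty$, we get
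\begin{equation}\label{conv}
\int_{\R^3}\Big(\frac{|z|}{\jz}\Big)^r\jz^s\js^{-7}\dd v_*\le C_r\jv^s .
\end{equation}
We have $|a|\le C|z|^{\gamma+2}$ and $|\nabla a|+|b|\le C|z|^{\gamma+1}$. Part (a) follows from \eqref{conv} with $r=s=\gamma+2$, with $r=s=\gamma+1$ and, if $\gamma>-3$, with $r=s=\gamma$. If $\gamma=-3$, then $\bc$ is a multiple of $f$.

\step{Step 2: a reference matrix.}
Let $\Gamma:=a*\langle\cdot\rangle^{-9}$, a function of $v$ alone. We claim that
\begin{equation}\label{twosided}
c\,\Gamma\le A\le K\Gamma .
\end{equation}
The upper bound holds because $a\ge0$. For the lower bound, note first that $|\Gamma|\le C\jv^{\gamma+2}$ by \eqref{conv}. If $e$ is a unit vector with $v\wedge e=0$, then
\[
|z\wedge e|=|v_*\wedge e|\le\min\{|z|,|v_*|\}\le\sqrt2\,\js\,|z|/\jz .
\]
As $e\cdot a(z)e=a_\gamma|z|^\gamma|z\wedge e|^2$, the bound \eqref{conv} with $(r,s)=(\gamma+2,\gamma)$ gives $e\cdot\Gamma e\le C\jv^\gamma$.

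Now write $|\xi|_M=(\xi\cdot M\xi)^{1/2}$, and split $\xi=\xi'+\xi''$ with $\xi'\in\R v$ and $\xi''\perp v$. The two bounds for $\Gamma$, (A2) and $A\le K\Gamma$ yield
\begin{align*}
|\xi'|_\Gamma&\le C\jv^{\gamma/2}|\xi|\le C|\xi|_A,\\
|\xi''|_\Gamma&\le C\jv^{1+\gamma/2}|\xi''|\le C|\xi''|_A\le C\big(|\xi|_A+|\xi'|_\Gamma\big)\le C|\xi|_A .
\end{align*}
This proves \eqref{twosided}. With the constant $c$ found there, put $S:=(c\,\Gamma)^{1/2}$. Then $A\ge S^2\ge(c\lambda/K)\jv^{-3}\,\mathrm{Id}$, which gives the first two assertions of (b).

\step{Step 3: oscillation.}
Let $|x'-x|+|v'-v|\le\rho\le1$. By a change of variables,
\[
A(t,x',v')-A(t,x,v)=\int_{\R^3}a(v-v_*)\big[f(t,x',v_*+v'-v)-f(t,x,v_*)\big]\dd v_* .
\]
The bracket is at most $\min\{\varpi(\rho),C\js^{-18}\}\le C\varpi(\rho)^{1/2}\js^{-9}$ in absolute value. Since $a\ge0$, the difference lies between $\pm C\varpi(\rho)^{1/2}S(v)^2$ in the sense of quadratic forms. It remains to take $\rho$ small.
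\end{proof}

\section{The local problem}\label{sec:local}
Let $0<h\le\min\{1,T\}$ and $\Omega:=(0,h)\times\R^6$, and let $\|\cdot\|$ be the norm of $L^2=L^2(\Omega)$. From here on, \emph{all linear equations carry zero initial data}. This means that they hold in $\mathcal D'((-\infty,h)\times\R^6)$ once the unknown and the sources are extended by zero to $t<0$. The letter $G$ stands for a symmetric matrix field, $H$ for a vector field, and $F$ for a scalar.

\subsection{The Fourier transform along characteristics}
Define
\[
\hat u(t,\xi,\eta):=(2\pi)^{-3}\iint_{\R^6}e^{-i\xi\cdot(x-tv)-i\eta\cdot v}\,u(t,x,v)\dd x\dd v,\qquad\zeta(t):=\eta-t\xi .
\]
For each $t$ this is unitary on $L^2(\R^6)$. It turns $Y$ into $\partial_t$, and $\nabla$ into multiplication by $i\zeta$. Hence, if $u,G,H,F\in L^2$ and
\begin{equation}\label{Phi}
\Phi=\ddiv G+\nabla\cdot H+F,\qquad\hat\Phi=-\zeta\cdot\hat G\zeta+i\zeta\cdot\hat H+\hat F,
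\end{equation}
then $Yu=\Phi$ is equivalent to $\hat u(t)=\int_0^t\hat\Phi(s)\dd s$ for a.e.\ $(t,\xi,\eta)$.

Suppose in addition that $G=0$ and $\nabla u\in L^2$. Integrating $\partial_t|\hat u|^2=2\operatorname{Re}(\overline{\hat u}\,\hat\Phi)$ in time and frequency, we obtain
\begin{equation}\label{identity}
\frac12\iint_{\R^6}u(t)^2\dd x\dd v=\int_0^t\!\!\iint_{\R^6}\big(Fu-H\cdot\nabla u\big)\dd x\dd v\dd s\qquad\text{for a.e.\ }t .
\end{equation}

\subsection{Nearly frozen coefficients}
\begin{proposition}\label{prop:local}
Let $S$ be a constant symmetric positive definite matrix. Let $A_0(t)$ and $E(t,x,v)$ be bounded measurable symmetric matrices, with $E$ uniformly Lipschitz in $v$, such that
\[
A_0\ge S^2,\qquad|S^{-1}ES^{-1}|\le\tfrac14 .
\]
Then, for $G,H,F\in L^2$, the equation
\begin{equation}\label{localeq}
Yu=\ddiv\big((A_0+E)u\big)+\ddiv G+\nabla\cdot H+F
\end{equation}
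has exactly one solution $u\in L^2$, and:
\begin{itemize}
\item[\rm(a)] if $H=0$ and $F=0$, then $\|u\|\le4\,\|S^{-1}GS^{-1}\|$;
\item[\rm(b)] if $G=0$, then $\nabla u\in L^2$.
\end{itemize}
\end{proposition}

\begin{proof}
\step{Step 1: the case $E=0$.}
With $\Phi$ as in \eqref{Phi}, the equation becomes $\partial_t\hat u+(\zeta\cdot A_0\zeta)\hat u=\hat\Phi$, $\hat u(0)=0$. Its only solution is $u=\cR\Phi$, where
\[
\widehat{\cR\Phi}(t):=\int_0^t\exp\Big(-\int_s^t\zeta\cdot A_0\zeta\dd\tau\Big)\hat\Phi(s)\dd s .
\]
Fix $(\xi,\eta)$ and put $\sigma(t):=|S\zeta(t)|^2$. The exponential above is at most $W(s,t):=\exp(-\int_s^t\sigma)\le1$. Since $\zeta$ is affine in time, completing the square gives
\begin{equation}\label{quarter}
\int_s^t\sigma\dd\tau=(t-s)\Big(\tfrac14\sigma(s)+\tfrac13\big|(t-s)S\xi-\tfrac32S\zeta(s)\big|^2\Big)\ge\tfrac14(t-s)\,\sigma(s).
\end{equation}
We deduce that
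\begin{equation}\label{three}
\int_0^t\sigma(s)W(s,t)\dd s\le1,\qquad\int_s^h\sigma(t)W(s,t)\dd t\le1,\qquad\int_s^h\sigma(s)W(s,t)\dd t\le4 .
\end{equation}
Indeed, the first two integrands are exact derivatives, and the third bound follows from \eqref{quarter}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\widehat{\cR\Phi}(t)|^2\le\int_0^tW(s,t)\,\mu(s)^2\dd s,\qquad
\mu:=\begin{cases}\sigma^{1/2}|S^{-1}\hat GS^{-1}|&\text{if }\Phi=\ddiv G,\\ |S^{-1}\hat H|&\text{if }\Phi=\nabla\cdot H,\\ |\hat F|&\text{if }\Phi=F .\end{cases}
\end{equation}
In the first two cases we used $|\hat\Phi|\le\sigma^{1/2}\mu$ and the first bound in \eqref{three}; in the last we used $\int_0^tW\dd s\le1$. We integrate \eqref{CS} in $(t,\xi,\eta)$. In the first case, the third bound in \eqref{three} gives
\begin{equation}\label{R2}
\|\cR(\ddiv G)\|\le2\,\|S^{-1}GS^{-1}\| .
\end{equation}
In the other two cases $\cR\Phi\in L^2$, because $W\le1$. If we multiply \eqref{CS} by $\sigma(t)$ before integrating, the second bound in \eqref{three} gives
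\begin{equation}\label{R1}
\|S\nabla\cR(\nabla\cdot H)\|\le\|S^{-1}H\|,\qquad\|S\nabla\cR F\|\le\|F\| .
\end{equation}

\step{Step 2: existence, uniqueness and {\rm(a)}.}
By Step 1, equation \eqref{localeq} for $u\in L^2$ is equivalent to
\[
u=\cT u+\cR\Phi,\qquad\cT u:=\cR\big(\ddiv(Eu)\big).
\]
By \eqref{R2}, $\|\cT u\|\le\frac12\|u\|$. So the unique solution is $u=\sum_{j\ge0}\cT^j\cR\Phi$, and (a) follows from \eqref{R2}.

\step{Step 3: proof of {\rm(b)}.}
Choose $L>0$ with $|S^{-1}\nabla\cdot E|\le L$. Give the Banach space $X:=\{u\in L^2:\nabla u\in L^2\}$ the norm $\|u\|_X:=\|S\nabla u\|+4L\|u\|$. For $u\in X$ we have $\ddiv(Eu)=\nabla\cdot(E\nabla u+u\,\nabla\cdot E)$. Hence, by \eqref{R1} and Step 2,
\[
\|\cT u\|_X\le\tfrac14\|S\nabla u\|+L\|u\|+2L\|u\|\le\tfrac34\|u\|_X .
\]
If $G=0$, then $\cR\Phi\in X$ by Step 1, and the series for $u$ converges in $X$.
\end{proof}

\section{Energy estimate and the linear problem}\label{sec:linear}

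\subsection{Weights}
The solutions need not decay in $x$, so our norms do. On $\Omega$ we set
\[
\Lambda:=\big(1+|x-tv|^2+|v|^2\big)^{1/2},\qquad\omega_m:=\jv^m\Lambda^{-2},\qquad\|u\|_m:=\|\omega_mu\| .
\]
Note that $Y\Lambda=0$, $|\nabla\Lambda|\le\sqrt2$ and $\Lambda\ge\jv$.

\subsection{First-order sources}
\begin{lemma}[Energy estimate]\label{lem:energy}
Suppose that $\cL q=\nabla\cdot H+F$, that $\nabla q$ is square integrable on bounded subsets of $\Omega$, and that $\mathcal N:=\|q\|_8+\|H\|_{10}+\|F\|_8$ is finite. Then $\|q\|_8\le Ch^{1/2}\mathcal N$.
\end{lemma}

\begin{proof}
Since $\nabla\cdot A=\beta$, the equation reads $Yq=\nabla\cdot J+F$ with $J:=A\nabla q-\beta q+H$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$, the function $\phi:=\omega_8\,\vartheta(\Lambda/R)$ has bounded support in $\Omega$, and
\[
Y\phi=0,\qquad|\phi|+\jv|\nabla\phi|\le C\omega_8
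\]
uniformly in $R$. The function $u:=\phi q$ solves $Yu=\nabla\cdot(\phi J)+\phi F-J\cdot\nabla\phi$, so \eqref{identity} applies to it. Since $\phi\nabla q=\nabla u-q\nabla\phi$, the integrand on the right of \eqref{identity} is
\begin{multline*}
\phi Fu-\phi J\cdot(\nabla u+q\nabla\phi)\\
=-\big(A\nabla u+\phi H\big)\cdot\nabla u+u\,\beta\cdot\nabla u+\big[q^2A\nabla\phi\cdot\nabla\phi+q\,(\beta u-\phi H)\cdot\nabla\phi+\phi Fu\big].
\end{multline*}
By (A2), the first term is at most $(4\lambda)^{-1}\jv^3\phi^2|H|^2$. The integral in $v$ of the second term is $\frac12\int\bc\,u^2\dd v\le C\int u^2\dd v$. By Lemma~\ref{lem:coef}(a), the bracket is at most $C\omega_8^2(q^2+|H|^2+F^2)$. Therefore
\[
\iint_{\R^6}(\phi q)(t)^2\dd x\dd v\le C\mathcal N^2\qquad\text{for a.e.\ }t\in(0,h).
\]
Integrate in $t$ and let $R\to\infty$.
\end{proof}

\subsection{Second-order sources}
\begin{proposition}\label{prop:linear}
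If $\cL w=\ddiv G+\nabla\cdot H$ and $\|w\|_8+\|G\|_{15}+\|H\|_{10}<\infty$, then \eqref{goal} holds with a constant independent of $h$.
\end{proposition}

\begin{proof}
\step{Step 1: a partition of unity.}
Choose $\chi\in C_c^\infty(B_2)$, where $B_2\subset\R^6$, so that the squares of its translates by $\Z^6$ add up to $1$. Choose $\psi\in C_c^\infty(B_3)$ with $0\le\psi\le1$ and $\psi=1$ on $B_2$. Let $\rho$ and $S(v)$ be as in Lemma~\ref{lem:coef}, and let $\delta:=\rho/9$. For $n=(x_n,v_n)\in\delta\Z^6$ put
\[
\chi_n:=\chi\Big(\frac{(x-tv,v)-n}{\delta}\Big),\qquad\psi_n:=\psi\Big(\frac{(x-tv,v)-n}{\delta}\Big).
\]
Then $\sum_n\chi_n^2=1$, $Y\chi_n=0$ and $|\nabla\chi_n|+|\nabla^2\chi_n|\le C$. Both cutoffs vanish outside
\[
\Omega_n:=\{(t,x,v)\in\Omega:\ |(x-tv,v)-n|<3\delta\}.
\]
These sets are locally finite and have bounded overlap. On $\Omega_n$, the weight $\omega_m$ is comparable to the number $\omega_{m,n}:=\langle v_n\rangle^m\langle n\rangle^{-2}$, and $|x-x_n-tv_n|+|v-v_n|\le9\delta=\rho$. By Lemma~\ref{lem:coef}, the matrices
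\[
S_n:=S(v_n),\qquad A_n(t):=A(t,x_n+tv_n,v_n),\qquad E_n:=\psi_n\,(A-A_n)
\]
satisfy the hypotheses of Proposition~\ref{prop:local}. Moreover, $A_n+E_n=A$ on the support of $\chi_n$.

We shall use the product rule in the following form. If $Yu=\ddiv M+\nabla\cdot N$ with $M$ symmetric, then
\begin{equation}\label{product}
Y(\chi_nu)=\ddiv(\chi_nM)+\nabla\cdot\big(\chi_nN-2M\nabla\chi_n\big)+M:\nabla^2\chi_n-N\cdot\nabla\chi_n .
\end{equation}

\step{Step 2: the function $p$.}
By Proposition~\ref{prop:local}(a), there is $p_n\in L^2$ with
\begin{equation}\label{pn}
Yp_n=\ddiv\big((A_n+E_n)p_n+\chi_nG\big),\qquad\|p_n\|\le C\langle v_n\rangle^3\|\chi_nG\| .
\end{equation}
Define $p:=\sum_n\chi_np_n$ and $P:=\sum_n\mathbf 1_{\Omega_n}|p_n|$, so that $|p|\le P$. By bounded overlap,
\begin{equation}\label{Pbound}
\|P\|_{12}^2\le C\sum_n\omega_{12,n}^2\|p_n\|^2\le C\sum_n\omega_{15,n}^2\|\chi_nG\|^2\le C\|G\|_{15}^2 .
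\end{equation}

\step{Step 3: regularity of $q:=w-p$.}
Apply \eqref{product} to $w$, with $M=Aw+G$ and $N=H-2\beta w$. Both fields are square integrable on $\Omega_n$. After subtracting \eqref{pn}, the term $\ddiv(\chi_nG)$ cancels, and $q_n:=\chi_nw-p_n\in L^2$ satisfies
\[
Yq_n=\ddiv\big((A_n+E_n)q_n\big)+\nabla\cdot H_n+F_n\qquad\text{for some }H_n,F_n\in L^2 .
\]
Proposition~\ref{prop:local}(b) shows that $\nabla q_n\in L^2$. As $q=\sum_n\chi_nq_n$, the gradient $\nabla q$ is square integrable on bounded subsets of $\Omega$. No quantitative bound is needed in this step.

\step{Step 4: the equation for $q$.}
Now apply \eqref{product} to \eqref{pn} and sum over $n$. With $M_n:=Ap_n+\chi_nG$ we have $\sum_n\chi_nM_n=Ap+G$, and so
\[
Yp=\ddiv(Ap+G)-2\,\nabla\cdot\sum_nM_n\nabla\chi_n+\sum_nM_n:\nabla^2\chi_n .
\]
Subtracting this from the equation for $w$ gives $\cL q=\nabla\cdot H'+F'$, where
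\[
H':=H-2\beta p+2\sum_nM_n\nabla\chi_n,\qquad F':=-\sum_nM_n:\nabla^2\chi_n .
\]
By Lemma~\ref{lem:coef}(a), $|H'-H|+|F'|\le C(\jv^2P+|G|)$. Together with \eqref{Pbound}, this yields
\[
\|p\|_8\le C\|G\|_{15},\qquad\|q\|_8+\|H'\|_{10}+\|F'\|_8\le\|w\|_8+\|H\|_{10}+C\|G\|_{15}.
\]
By Step 3 we may apply Lemma~\ref{lem:energy} to $q$. Since $\|w\|_8\le\|p\|_8+\|q\|_8$ and $h\le1$, we arrive at \eqref{goal}.
\end{proof}

\section{The nonlocal term}\label{sec:nonlocal}

\begin{lemma}\label{lem:nonlocal}
If $\|w\|_8<\infty$, then $\|\ba^w\|_{-6}+\|\beta^w\|_{-6}\le C\|w\|_8$.
\end{lemma}

\begin{proof}
Let $j(z):=|z|^{-2}\jz^{-2}$, which belongs to $L^1(\R^3)$. For $z=v-v_*$ and $0\le t\le1$,
\[
|a(z)|+|b(z)|\le Cj(z)\jz^6\le Cj(z)\jv^6\js^6,\qquad\Lambda(t,x,v_*)\le C\js\,\Lambda(t,x,v).
\]
Hence $\omega_{-6}(|\ba^w|+|\beta^w|)\le C\,j*(\omega_8|w|)$, and Young's inequality in $v$ finishes the proof.
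\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1: the equation for the difference.}
Let $w=f-g$. Since $\omega_8|w|\le2K\langle x-tv\rangle^{-2}\jv^{8-k}$, the norm $\|w\|_8$ is finite. Equation \eqref{diff} holds for $t>0$. It also holds with zero initial data in the sense of Section~\ref{sec:local}. To see this, multiply a test function by a time cutoff that rises from $0$ to $1$ on $[\tau,2\tau]$. The additional term is $O(\sup_{t\le2\tau}\|w(t)\|_{L^\infty})$, which tends to zero with $\tau$ by (A1).

For $0<\epsilon\le1$, let $g_\epsilon$ be the mollification of $g$ in $v$ at scale $\epsilon$. Because $\nabla\cdot(g_\epsilon\ba^w)=\ba^w\nabla g_\epsilon+g_\epsilon\beta^w$, we can write \eqref{diff} as
\[
\cL w=\ddiv G+\nabla\cdot H,\qquad G:=(g-g_\epsilon)\,\ba^w,\qquad H:=\ba^w\nabla g_\epsilon+(g_\epsilon-2g)\,\beta^w .
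\]

\step{Step 2: uniqueness for short times.}
We have $|g_\epsilon|+\epsilon|\nabla g_\epsilon|\le C\jv^{-k}$ and
\[
|g-g_\epsilon|\le\min\{\varpi(\epsilon),C\jv^{-k}\}\le C\varpi(\epsilon)^{1-21/k}\jv^{-21}.
\]
Lemma~\ref{lem:nonlocal} therefore gives
\[
\|G\|_{15}\le C\varpi(\epsilon)^{1-21/k}\|w\|_8,\qquad\|H\|_{10}\le C\epsilon^{-1}\|w\|_8 ,
\]
and Proposition~\ref{prop:linear} gives
\[
\|w\|_8\le C\big(\varpi(\epsilon)^{1-21/k}+\epsilon^{-1}h^{1/2}\big)\|w\|_8 ,
\]
with $C$ independent of $\epsilon$ and $h$. Since $k>21$, we can fix $\epsilon$, and then $h_0\in(0,1]$, so that the factor on the right is at most $\frac12$ for $h\le h_0$. Thus $w=0$ on $[0,h]\times\R^6$ for $h=\min\{h_0,T\}$, first almost everywhere and then everywhere by continuity.

\step{Step 3: conclusion.}
The number $h_0$ depends only on $\gamma,a_\gamma,k,K,\lambda$ and $\varpi$. If $h_0<T$, then $f(h_0+\cdot)$ and $g(h_0+\cdot)$ satisfy the hypotheses on $[0,T-h_0]$ with the same parameters. Finitely many repetitions of Step 2 show that $f=g$ on $[0,T]\times\R^6$.
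\end{proof}

\end{document}
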